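\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}

\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Space crossing numbers of simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A \emph{spatial drawing} of a finite simplicial complex $K$ of dimension
$k\ge 1$ is a continuous map $\varphi\colon |K|\to\R^{2k+1}$.
A \emph{space crossing} of $\varphi$ is a set of four pairwise disjoint
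$k$-faces of $K$ whose images are all met by one straight line. The number
four is the natural one, since the lines in $\R^{2k+1}$ form a manifold of
dimension $4k$ and meeting a $k$-face imposes $k$ conditions. The
\emph{space crossing number} $\crs_4(K)$ is the least number of space
crossings of a spatial drawing of $K$. We write $f_i=f_i(K)$ for the number of
$i$-faces of $K$.

The space crossing number of a graph $G$ was introduced by Bukh and Hubard
\cite{bu-hu12} as a three-dimensional counterpart of the usual crossing number
$\crs(G)$. Since a line meets a round sphere in at most two points, a drawing
of $G$ on such a sphere shows that
\begin{equation}\label{eqn:sphere}
\crs_4(G)\le\binom{\crs(G)}{2}.
\end{equation}
Suppose that $G$ has $n$ vertices and $m$ edges, and that $m/n$ exceeds a
suitable constant. The crossing lemma \cite{ACNS}, \cite{leig83} says that
$\crs(G)\ge c\,m^3/n^2$, where $c>0$ is an absolute constant. Bukh and Hubard
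proved that
\begin{equation}\label{eqn:BH}
\crs_4(G)\ge c\,\frac{m^6}{n^4\log^2 n},
\end{equation}
which recovers the crossing lemma through (\ref{eqn:sphere}) up to a
logarithm. They also gave graphs with $\crs_4(G)=O(m^6/n^4)$ and a lower bound
of that order for pseudo-random graphs. They left open whether the logarithm
in (\ref{eqn:BH}) can be removed in general, and we know of no later
improvement. An earlier result of \v Zivaljevi\'c \cite{ziva99} says that
$\crs_4(K_{6,6})>0$. See \cite{ad-ha26} and \cite{HNS} for ordinary crossings
of $k$-complexes in $\R^{2k}$.

In this paper we remove the logarithm, and we prove the corresponding
inequality in every dimension. Set
\[
\alpha=\frac{(k+1)!}{8\,(2k+2)^{k+1}}.
\]

\begin{theo}\label{theo:main}
If $K$ is a simplicial complex of dimension $k\ge1$ with
$\alpha f_k>(k+1)f_{k-1}$, then
\[
\crs_4(K)\ge\frac{(\alpha f_k)^{2k+4}}{f_{k-1}^{\,2k+2}}.
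\]
\end{theo}

Disjoint unions of skeleta of simplices show that this is best possible up to
a factor depending only on $k$. For $k=1$ we have $\alpha=1/64$, and the
problem of Bukh and Hubard is settled as follows.

\begin{coro}\label{coro:graph}
Let $128\,n<m\le\binom n2$. Every graph $G$ with $n$ vertices and $m$ edges
satisfies
\[
\crs_4(G)\ge 2^{-36}\,\frac{m^6}{n^4},
\]
and the minimum of $\crs_4(G)$ over these graphs is of order $m^6/n^4$.
\end{coro}

The proof uses functionals that resemble the index map, which Masuda \cite{masu05} used to
control the parity of the number of facets of a Gorenstein* simplicial poset.
Section~\ref{sect:topo} describes this resemblance and outlines the argument. In
Section~\ref{sect:index} we define a space of index maps for a balanced
complex and prove an identity for it modulo two. In Section~\ref{sect:link} we
show that a spatial drawing puts a non-degenerate bilinear form on this space.
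In Section~\ref{sect:lines} we express the tensor product of two such forms as
a sum over space crossings. Theorem~\ref{theo:main} and its corollary are
deduced in Section~\ref{sect:dense}.

Several ingredients are due to others. Our index maps are the stresses of the
balanced rigidity theory of Kalai, Nevo and Novik \cite{KNN}. The use of
generic parameters in characteristic two to prove anisotropy is due to
Papadakis and Petrotou \cite{pa-pe20}, and the passage from there to
characteristic zero is as in Karu and Xiao \cite{ka-xi22}. Adiprasito and
Hakavuori \cite{ad-ha26} turn stresses into cycles by means of determinants,
and relate them to linking numbers and to the van Kampen obstruction. The
congruence (\ref{eqn:cong}) below is a balanced version of their Theorem~B.
That linking forces line transversals is known from Viro \cite{viro09} and
\cite{bu-hu12}. The new step is the rank argument of
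Theorem~\ref{theo:lines}.

\section{Relation to topology}\label{sect:topo}

This section is motivation only, and the proofs do not depend on it.

The index map of \cite{masu05} is an algebraic form of the Lefschetz fixed
point formula. It is a linear functional on the face ring which, in top
degree, vanishes on the ideal of a linear system of parameters, and it is
given by a sum with one term for each facet. If its value on a suitable
element can be found in a second way, one learns something about the number
of terms. In \cite{masu05} the value is zero and the terms are $\pm1$, so
their number is even.

\begin{exam}\label{exam:pseudo}
Let $K$ be an oriented $k$-dimensional pseudomanifold whose vertices are
colored by $0,\dots,k$ so that every facet has one vertex of each color.
Orient the facets by the order of the colors, and let
$\sum_\sigma\epsilon(\sigma)\sigma$ be the fundamental cycle. For non-zero
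numbers $a_v$, the forms $\theta_c=\sum a_vx_v$, summed over the vertices of
color $c$, are a linear system of parameters for the face ring. Up to a
global sign, the index map takes the monomial of a facet $\sigma$ to
\[
z(\sigma)=\frac{\epsilon(\sigma)}{\prod_{v\in\sigma}a_v}.
\]
That it vanishes on the multiples of the $\theta_c$ amounts to the equations
$\sum_v z(\rho\cup v)\,a_v=0$ for the $(k-1)$-faces $\rho$.
\end{exam}

The last equations make sense for any colored complex. When $f_k$ is much
larger than $f_{k-1}$ they have many solutions, and this remains true if we
use two linear forms of each color. We take the solutions as our index maps.

\begin{exam}\label{exam:link}
Let $C_1,\dots,C_4$ be disjoint oriented closed curves in $\R^3$. The oriented
lines running from a point of $C_1$ to a point of $C_2$ form a $2$-cycle in
the space of oriented lines, which is the tangent bundle of $S^2$. This cycle
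is homologous to $l_{12}$ times the zero section, where $l_{12}$ is the
linking number. The zero section has self-intersection number
$\pm\chi(S^2)=\pm2$. Hence the cycles for $(C_1,C_2)$ and $(C_3,C_4)$ have
intersection number $\pm2\,l_{12}l_{34}$, and if this is not zero, then some
line meets all four curves.
\end{exam}

To find many space crossings in this way one would like many disjoint links.
But a graph with $O(n)$ edges may have no cycle shorter than a constant times
$\log n$, and so logarithms are lost. We replace the four curves by four
index maps, whose supports may be large and may overlap. The linking numbers
then become bilinear forms, and the intersection number becomes their tensor
product. It is also a sum in which each space crossing contributes four terms
of rank at most one. So the rank of the sum bounds the number of terms, where
in \cite{masu05} its value determines their parity.

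The linking forms are shown to be non-degenerate by reduction modulo two. On
the other hand, the factor $\chi(S^{2k})=2$ vanishes modulo two. For this
reason we shall work over a ring of characteristic zero whose residue field
has characteristic two.

\section{Index maps}\label{sect:index}

We call a pure $k$-dimensional complex $K$ \emph{balanced} if its vertex set
is partitioned as $V_0\sqcup\dots\sqcup V_k$ so that every facet has one
vertex in each $V_c$. We write a facet as
$\sigma=(\sigma_0,\dots,\sigma_k)$ with $\sigma_c\in V_c$, and orient it by
this order.

Take indeterminates $a_v$ and $b_v$ for all vertices $v$ of the complexes
under consideration, and set
\[
F=\Q(a_v,b_v),\qquad R=\Z[a_v,b_v]_{(2)},\qquad \kappa=\F_2(a_v,b_v).
\]
The localization $R$ at the prime ideal $(2)$ is a discrete valuation ring
with quotient field $F$ and residue field $\kappa$.

\begin{defi}
An \emph{index map} of a balanced complex $K$ is a function $z$ from the set
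of facets of $K$ to $F$ such that
\begin{equation}\label{eqn:index}
\sum_v z(\rho\cup v)\,a_v=0\qquad\text{and}\qquad
\sum_v z(\rho\cup v)\,b_v=0
\end{equation}
for every $(k-1)$-face $\rho$, where $v$ runs over the vertices for which
$\rho\cup v$ is a facet. The $F$-vector space of index maps is denoted by
$\I(K)$.
\end{defi}

Counting the equations, we get
\begin{equation}\label{eqn:dim}
\dim\I(K)\ge f_k(K)-2f_{k-1}(K).
\end{equation}

For facets $\sigma$ and $\tau$ we set
\[
w(\sigma,\tau)=\prod_{c=0}^k
\bigl(a_{\sigma_c}b_{\tau_c}-b_{\sigma_c}a_{\tau_c}\bigr).
\]
This vanishes if $\sigma$ and $\tau$ share a vertex, and
$w(\tau,\sigma)=(-1)^{k+1}w(\sigma,\tau)$. Fix a total order on each $V_c$,
and write $\sigma<\tau$ if $\sigma_c<\tau_c$ for all $c$.

\begin{lemm}\label{lemm:two}
Let $z$ be a function from the facets of $K$ to $\kappa$ which satisfies
(\ref{eqn:index}). Then
\begin{equation}\label{eqn:two}
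\sum_{\sigma<\tau}z(\sigma)z(\tau)w(\sigma,\tau)
=\sum_\sigma z(\sigma)^2\prod_{v\in\sigma}a_vb_v\qquad\text{in $\kappa$,}
\end{equation}
and this element is non-zero unless $z=0$.
\end{lemm}

\begin{proof}
Let $U_c$ be the space of vectors $u\in\kappa^{V_c}$ with
$\sum_vu_va_v=\sum_vu_vb_v=0$. Extend $z$ by zero to
$V_0\times\dots\times V_k$. Then (\ref{eqn:index}) says that $z$ lies in
$U_0\otimes\dots\otimes U_k$. Define a bilinear form on $U_c$ by
\[
\beta_c(u,u')=\sum_{v<v'}u_vu'_{v'}(a_vb_{v'}+b_va_{v'}).
\]
The factor $a_vb_{v'}+b_va_{v'}$ is symmetric in $v,v'$ and vanishes for
$v=v'$. Therefore
\[
\beta_c(u,u')+\beta_c(u',u)=\sum_{v,v'}u_vu'_{v'}(a_vb_{v'}+b_va_{v'})=0,
\]
so $\beta_c$ is symmetric. Moreover,
\[
\beta_c(u,u)=\sum_{v\ne v'}u_vu_{v'}a_vb_{v'}=\sum_v u_v^2a_vb_v,
\]
because the sum over all pairs $(v,v')$ is zero.

The left hand side of (\ref{eqn:two}) is $\beta(z,z)$ for the symmetric form
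$\beta=\beta_0\otimes\dots\otimes\beta_k$. As the characteristic is two, both
sides of (\ref{eqn:two}) are additive functions of
$z\in U_0\otimes\dots\otimes U_k$. They agree on decomposable tensors by the
formula for $\beta_c(u,u)$, so they agree everywhere.

The square-free monomials in the indeterminates form a basis of $\kappa$ over
its subfield of squares, and distinct facets $\sigma$ give distinct
square-free monomials $\prod_{v\in\sigma}a_vb_v$. This proves the last
assertion.
\end{proof}

\section{Linking forms}\label{sect:link}

Let $K$ be balanced, and let $D\subset|K|\times|K|$ be the union of the cells
$\sigma\times\tau$ over all ordered pairs of disjoint facets. The involution
$\iota(x,x')=(x',x)$ acts freely on $D$ and on its set of cells. For
$z,y\in\I(K)$ we define a cellular $2k$-chain by
\[
\zeta(z,y)=\sum_{\sigma,\tau}z(\sigma)\,y(\tau)\,w(\sigma,\tau)\;
\sigma\times\tau .
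\]
It is supported on $D$, since $w$ vanishes on intersecting pairs.

\begin{lemm}\label{lemm:cycle}
The chain $\zeta(z,y)$ is a cycle, and $\iota_*\zeta(z,y)=-\zeta(y,z)$.
\end{lemm}

\begin{proof}
Let $\rho$ be a $(k-1)$-face missing the color $c$. The coefficient of
$\rho\times\tau$ in $\partial\zeta(z,y)$ is a multiple of
\[
\sum_v z(\rho\cup v)\,(a_vb_{\tau_c}-b_va_{\tau_c}),
\]
which is zero by (\ref{eqn:index}). The cells $\sigma\times\rho$ are treated
in the same way. The second assertion follows from
$\iota_*(\sigma\times\tau)=(-1)^k\,\tau\times\sigma$ and
$w(\tau,\sigma)=(-1)^{k+1}w(\sigma,\tau)$.
\end{proof}

We say that a continuous map $g\colon D\to S^{2k}$ is \emph{odd} if
$g\circ\iota=-g$.

\begin{defi}
The \emph{linking form} of an odd map $g$ is the bilinear form $L_g$ on
$\I(K)$ defined by
\[
g_*[\zeta(z,y)]=L_g(z,y)\,[S^{2k}]\qquad\text{in $H_{2k}(S^{2k};F)$.}
\]
\end{defi}

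\begin{lemm}\label{lemm:nondeg}
For every odd map $g$ and every non-zero $z\in\I(K)$ we have $L_g(z,z)\ne0$.
In particular, $L_g$ is non-degenerate.
\end{lemm}

\begin{proof}
After multiplying $z$ by a power of $2$, we may assume that its values lie in
$R$ and that its reduction modulo $2$ is not zero. Then $\zeta=\zeta(z,z)$ is
a cycle over $R$, and $L_g(z,z)\in R$. By Lemma~\ref{lemm:two} it suffices to
show that
\begin{equation}\label{eqn:cong}
L_g(z,z)\equiv\sum_{\sigma<\tau}z(\sigma)z(\tau)w(\sigma,\tau)\pmod{2R}.
\end{equation}

We first check that the left hand side does not depend on $g$ modulo $2$.
With coefficients in $\kappa$, the transfer $\tr$ is an injective chain map
from the cellular chains of $D/\iota$ onto the $\iota$-invariant cellular
chains of $D$. By Lemma~\ref{lemm:cycle}, the reduction of $\zeta$ is
$\tr(\xi)$ for a cycle $\xi$ of $D/\iota$. The map $g$ covers a map
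$\bar g\colon D/\iota\to\R P^{2k}$, and the double cover $D\to D/\iota$ is the
pull-back of $S^{2k}\to\R P^{2k}$ by $\bar g$. Hence $\bar g$ pulls back the
generator of $H^1(\R P^{2k};\F_2)$ to the first Stiefel--Whitney class
$\omega$ of that double cover, and
\[
g_*[\tr\xi]=\tr\,\bar g_*[\xi]
=\langle\omega^{2k},\xi\rangle\,\tr[\R P^{2k}]
=\langle\omega^{2k},\xi\rangle\,[S^{2k}].
\]
The coefficient $\langle\omega^{2k},\xi\rangle$ does not involve $g$.

It remains to prove (\ref{eqn:cong}) for one odd map. Let
$(x,x')\in\sigma\times\tau\subset D$, and let $x_c$ and $x'_c$ be the
barycentric coordinates at $\sigma_c$ and $\tau_c$. Put $\epsilon_c=1$ if
$\sigma_c<\tau_c$ and $\epsilon_c=-1$ otherwise, and define
\[
G(x,x')=\Bigl((x_c-x'_c)_{c=0}^k,\ 
\bigl(\epsilon_c\min(x_c,x'_c)\bigr)_{c=0}^k\Bigr)\in H\times\R^{k+1},
\]
where $H\subset\R^{k+1}$ is the hyperplane of vectors with coordinate sum
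zero. If $\min(x_c,x'_c)>0$, then $\sigma_c$ and $\tau_c$ are determined by
$(x,x')$. So $G$ is a well-defined continuous map from $D$ to a vector space
of dimension $2k+1$. It satisfies $G\circ\iota=-G$, and it has no zero,
because $x_c=x'_c$ for all $c$ forces one of the minima to be positive. Thus
$g=G/|G|$ is an odd map.

The point $G(x,x')$ lies on the ray through $(0;1,\dots,1)$ exactly when $x$
and $x'$ are the barycenters of facets $\sigma<\tau$. The map
$(x,x')\mapsto(x-x',\min(x,x'))$ is a positively homogeneous homeomorphism
from $\R_{>0}^{k+1}\times\R_{>0}^{k+1}$ onto $\R^{k+1}\times\R_{>0}^{k+1}$.
It follows that $g$ is a local homeomorphism at each of these pairs of
barycenters. Computing the degree of $\zeta$ over this ray, we get
\[
L_g(z,z)=\sum_{\sigma<\tau}\pm\, z(\sigma)z(\tau)w(\sigma,\tau),
\]
which gives (\ref{eqn:cong}).
\end{proof}

\section{Line transversals}\label{sect:lines}

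In this section we count the space crossings between two balanced complexes.

\begin{theo}\label{theo:lines}
Let $K$ and $K'$ be balanced $k$-dimensional complexes with disjoint vertex
sets. Every spatial drawing of $K\sqcup K'$ has at least
\[
\tfrac14\,\dim\I(K)\cdot\dim\I(K')
\]
space crossings consisting of two facets of $K$ and two facets of $K'$.
\end{theo}

\begin{proof}
Let $\varphi$ be the drawing. If a set of four facets is a space crossing for
each member of a sequence of drawings converging uniformly to $\varphi$, then
it is a space crossing of $\varphi$, because the lines meeting a closed ball
form a compact set. So a sufficiently close approximation of $\varphi$ has no
new space crossings. By general position in $\R^{2k+1}$, we may therefore
assume that $\varphi$ is an embedding.

Let
\[
\LL=\{(u,p)\in S^{2k}\times\R^{2k+1}\mid u\cdot p=0\}
\]
be the space of oriented lines, where $(u,p)$ stands for the line through $p$
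with direction $u$. It is the total space of the tangent bundle of $S^{2k}$,
hence an orientable manifold of dimension $4k$, and it deformation retracts
onto the zero section $S$. Let $\Delta\subset\LL\times\LL$ be the diagonal,
and let
\[
U\in H^{4k}(\LL\times\LL,\ \LL\times\LL\setminus\Delta;\Z)
\]
be its Thom class, see \cite[Section 11]{mi-st74}. The sphere $S^{2k}$ has a
vector field with exactly two zeros, both non-degenerate of index $+1$. Its
graph $S_1$ is homologous to $S$, and $S\times S_1$ meets $\Delta$
transversally in two points of the same sign. Choosing the sign of $U$
suitably, we have
\begin{equation}\label{eqn:euler}
\langle U,[S]\times[S]\rangle=2.
\end{equation}

Let $D$ and $D'$ be the complexes of Section~\ref{sect:link} for $K$ and
$K'$. Define $\gamma\colon D\to\LL$ by sending $(x,x')$ to the line oriented
from $\varphi(x)$ to $\varphi(x')$. The direction of this line is an odd map
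$g\colon D\to S^{2k}$, and
\[
\gamma_*[\zeta(z,y)]=L_g(z,y)\,[S].
\]
Define $\gamma'$ and $g'$ on $D'$ in the same way.

Let $Y\subset D\times D'$ be the union of those closed cells
$\sigma\times\tau\times\sigma'\times\tau'$ of dimension $4k$ for which
$\{\sigma,\tau,\sigma',\tau'\}$ is not a space crossing. If $\gamma$ and
$\gamma'$ took the same value at a point of such a cell, then that line would
meet the images of all four facets. Thus $\gamma\times\gamma'$ maps $Y$ into
the complement of $\Delta$, and $U$ pulls back to a class in
$H^{4k}(D\times D',Y;\Z)$. Represent this class by a cellular cochain $\nu$
which vanishes on the cells of $Y$. Evaluating it on the cycle
$\zeta(z,y)\times\zeta(z',y')$ and using (\ref{eqn:euler}), we obtain
\begin{equation}\label{eqn:main}
\begin{split}
&2\,L_g(z,y)\,L_{g'}(z',y')\\
&\quad=\sum\nu(\sigma\times\tau\times\sigma'\times\tau')\,
w(\sigma,\tau)\,w(\sigma',\tau')\;
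z(\sigma)z'(\sigma')\;y(\tau)y'(\tau')
\end{split}
\end{equation}
for all $z,y\in\I(K)$ and $z',y'\in\I(K')$. The sum runs over the ordered
quadruples for which $\{\sigma,\tau,\sigma',\tau'\}$ is a space crossing with
$\sigma,\tau\in K$ and $\sigma',\tau'\in K'$.

Regard both sides of (\ref{eqn:main}) as bilinear forms on
$\I(K)\otimes\I(K')$, evaluated at $z\otimes z'$ and $y\otimes y'$. The left
hand side is $2\,L_g\otimes L_{g'}$. By Lemma~\ref{lemm:nondeg}, and since
$F$ has characteristic zero, its rank is $\dim\I(K)\cdot\dim\I(K')$. Each term
on the right hand side is a linear function of $z\otimes z'$ times a linear
function of $y\otimes y'$, so its rank is at most one. Hence the sum has at
least $\dim\I(K)\cdot\dim\I(K')$ terms. Each space crossing accounts for four
of them, and the theorem follows.
\end{proof}

\begin{rema}
If $K$ is the join of $k+1$ sets of three points, then $\dim\I(K)=1$. So two
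disjoint copies of this complex always have a space crossing. For $k=1$ this
recovers the result on $K_{6,6}$ quoted in the Introduction.
\end{rema}

\section{Dense complexes}\label{sect:dense}

We now prove Theorem~\ref{theo:main}. We first find two disjoint balanced
subcomplexes with many facets, and then apply the familiar sampling proof of
the crossing lemma to them. Let $K$ be as in the theorem, and fix a spatial
drawing of $K$ with $N$ space crossings.

Put each vertex, independently and uniformly at random, into one of $2k+2$
classes $V_0,\dots,V_k,V'_0,\dots,V'_k$. Let $K_1$ be the complex generated
by the $k$-faces having one vertex in each $V_c$, and define $K_2$ similarly
from the $V'_c$. A given $k$-face belongs to $K_j$ with probability
$8\alpha$, so $f_k(K_j)$ has mean $8\alpha f_k$.

A vertex $v$ lies in at most $f_{k-1}$ of the $k$-faces, because
$\sigma\mapsto\sigma\setminus v$ is injective on them. Hence a $k$-face meets
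at most $(k+1)f_{k-1}$ of the $k$-faces, itself included. Disjoint faces give
independent events, so the variance of $f_k(K_j)$ is at most
$8\alpha f_k\,(k+1)f_{k-1}$. By Chebyshev's inequality, the probability that
$f_k(K_j)<4\alpha f_k$ is at most
\[
\frac{(k+1)f_{k-1}}{2\alpha f_k}<\frac12 .
\]
We can therefore fix a partition for which
\begin{equation}\label{eqn:split}
f_k(K_j)\ge4\alpha f_k\quad\text{and}\quad f_{k-1}(K_j)\le f_{k-1}
\qquad(j=1,2).
\end{equation}

Next, keep each vertex independently with probability
\[
p=\frac{f_{k-1}}{\alpha f_k}<1,
\]
and let $K_j^p$ be the complex generated by those facets of $K_j$ all of
whose vertices are kept. If there are none, we understand
$\I(K_j^p)=0$. By (\ref{eqn:dim}) and (\ref{eqn:split}), the expected value
of $\dim\I(K_j^p)$ is at least
\[
4\alpha f_k\,p^{k+1}-2f_{k-1}\,p^k=2f_{k-1}\,p^k .
\]
The complexes $K_1^p$ and $K_2^p$ are independent, since $K_1$ and $K_2$ have
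no common vertex. So by Theorem~\ref{theo:lines} the expected number of space
crossings of the drawing restricted to $K_1^p\sqcup K_2^p$ is at least
\[
\tfrac14\,(2f_{k-1}\,p^k)^2=f_{k-1}^2\,p^{2k}.
\]
On the other hand, a space crossing involves $4k+4$ distinct vertices, so
this expected number is at most $Np^{4k+4}$. It follows that
\[
N\ge\frac{f_{k-1}^2}{p^{2k+4}}=\frac{(\alpha f_k)^{2k+4}}{f_{k-1}^{\,2k+2}},
\]
and Theorem~\ref{theo:main} is proved.

To see that the bound has the right order, let $K$ be the disjoint union of
$q$ copies of the $k$-skeleton of a simplex with $r\ge k+1$ vertices. Choose
$q$ points of $\R^{2k+1}$, no three on a line, and balls around them so small
that no line meets three of the balls. Draw one copy in each ball. A space
crossing uses at most two copies, so
\begin{equation}\label{eqn:upper}
\crs_4(K)\le q^2\Bigl(2\binom r{k+1}\Bigr)^4=16\,f_k^2\binom r{k+1}^2 .
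\end{equation}
Since $f_k/f_{k-1}=(r-k)/(k+1)\ge r/(k+1)^2$, the right hand side is at most a
constant depending on $k$ times $f_k^{2k+4}/f_{k-1}^{2k+2}$.

The inequality in Corollary~\ref{coro:graph} is the case $k=1$ of
Theorem~\ref{theo:main}. For the remaining assertion, take
$r=\min(n,\lceil4m/n\rceil+1)$ and $q=\lfloor n/r\rfloor$ in the example
above. This graph has at most $n$ vertices. It has at least $m$ edges: this
is clear if $r=n$, and otherwise $q\ge n/(2r)$ gives
$q\binom r2\ge n(r-1)/4\ge m$. Adding isolated vertices and deleting edges,
we obtain a graph $G$ with $n$ vertices and $m$ edges. As $r\le6m/n$, the
estimate (\ref{eqn:upper}) gives
\[
\crs_4(G)\le q^2r^8\le n^2r^6\le 6^6\,\frac{m^6}{n^4}.
\]
This completes the proof of Corollary~\ref{coro:graph}.

\begin{rema}
One may also ask how many sets of $2s+2$ disjoint $k$-faces in $\R^{2k+s}$
must be met by a flat of dimension $s$. Theorem~\ref{theo:main} answers this
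for $s=1$. Our argument does not extend to $s\ge2$, because $k$-cycles have no
linking numbers there.
\end{rema}

\end{document}
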